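\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\KKK}{\mathbb{K}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Cz}{C_p^0}

\title[Short proofs for function spaces on compact lines]{Short proofs for function spaces on separable compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucharski proved that, under Baumgartner's Axiom $\mathsf{BA}$, the separable compact lines $K$ of weight $\omega_1$ give exactly two spaces $C_p(K)$ up to linear homeomorphism, one for each value of $\dim K$. We derive this theorem from a single splitting of $K$ and an elementary absorption lemma, without using any earlier classification of function spaces. We also simplify his construction of a separable compact line $K$ of weight $2^{\omega}$ for which neither $C_p(K)$ nor $C_w(K)$ is homeomorphic to its square. The new argument distinguishes all finite powers.
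\end{abstract}

\maketitle

\section{Introduction.}

Two basic problems about a class of function spaces are to list its members up to isomorphism and to decide which of them are isomorphic, or homeomorphic, to their squares. For the spaces of continuous functions on separable \emph{compact lines}, that is, on separable compact linearly ordered spaces, the answers depend on set theory.\smallskip

Korpalski, Koszmider and Marciszewski \cite{KKM} showed that the separable compact lines $K$ of weight $\omega_1$ yield $2^{\omega_1}$ nonisomorphic Banach spaces $C(K)$ under {\sf CH}, and only one under Baumgartner's Axiom {\sf BA}. Kucharski \cite{Ku} then treated the pointwise topology. He proved that under {\sf BA} there are two spaces $C_p(K)$, told apart by the dimension of $K$. He also found, in {\sf ZFC}, a separable compact line whose function space is not homeomorphic to its square in the pointwise or in the weak topology. The purpose of this note is to give simpler proofs of both theorems.\smallskip

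We begin with the classification (Theorem \ref{thm:class}). The proof in \cite{Ku} passes through two Cantor--Bendixson reductions and several quotient spaces. It relies on M\'atrai's characterization \cite{Ma} of the spaces $X$ with $C_p(X)$ isomorphic to $C_p([0,1])$, on the zero-dimensional classification of Baars and de Groot \cite{BdG}, and on Pestov's theorem \cite{P} on the invariance of dimension. We need none of these. As in \cite[Lemma 7.6]{KKM} and \cite[Lemma 3.17]{Ku}, we separate a metrizable part of $K$ from the rest. We do so only once, and we keep this part as an open set $U$, which embeds in $\RRR$. Its contribution is then computed from one rule: if $\omega \times Y$ embeds in $X$, then the function space of $X$ absorbs that of $Y$. This rule is a simple instance of Pe{\l}czy\'nski's decomposition method \cite{Pe}, which has long been used in $C_p$-theory (see \cite{A}).\smallskip

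We then turn to the example (Theorem \ref{thm:ex}). The first compact spaces $K$ with $C_p(K)$ not homeomorphic to its square are due to Marciszewski \cite{M1} and Gul'ko \cite{G}. The construction in \cite{Ku} adapts the method of \cite{M1}, which descends from Sierpi\'nski's technique of killing homeomorphisms. We retain from those papers the transfinite diagonalization and the final appeal to connectedness. However, we diagonalize against continuous maps rather than homeomorphisms. This removes the back-and-forth factorization, Lavrentieff's theorem and the case analysis in the recursion, and it handles both topologies at once.

\section{Notation.}

All spaces are Tychonoff, and $I = [0,1]$. For a compact space $K$, we denote by $C_p(K)$ and $C_w(K)$ the Banach space $C(K)$ with its pointwise and its weak topology. For a locally compact space $X$, let $\Cz(X)$ be the space of continuous real functions on $X$ that vanish at infinity, with the pointwise topology. Thus $\Cz(X) = C_p(X)$ for compact $X$, and $\Cz(\emptyset) = \{0\}$. If $X$ is open in a compact space $K$, then extension by zero identifies $\Cz(X)$ with the subspace of $C_p(K)$ consisting of the functions that vanish off $X$.\smallskip

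We write $\simeq$ for homeomorphism, $\sim$ for linear homeomorphism (also called isomorphism) and $\oplus$ for the topological sum. Clearly $\Cz(X \oplus Y) \sim \Cz(X) \times \Cz(Y)$. The set $\omega$ is discrete, and $\dim$ is the covering dimension.\smallskip

For a closed set $F \subset I$ and $A \subset F$, let $F_A = (F \times \{0\}) \cup (A \times \{1\})$, with the topology of the lexicographic order. For $a \in A$, let $\chi_a \in C(F_A)$ be the indicator function of the clopen set $\{y \colon y \geq (a,1)\}$. We use the following classical representation \cite{Os}.

\begin{thm}[Ostaszewski]\label{thm:os}
Up to homeomorphism, the separable compact lines are exactly the spaces $F_A$.
\end{thm}

The weight of $F_A$ is $|A|$ if $A$ is infinite, and countable otherwise. The space $F_A$ is hereditarily separable and hereditarily Lindel\"of, being a union of two continuous images of subspaces of the Sorgenfrey line. A closed subset of a compact line is a compact line in the induced order. Every compact line has dimension at most $1$, since no point lies in three members of a minimal cover by open intervals. Finally, $\dim I_B = 0$ whenever $B$ is dense in $(0,1)$.

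\section{The classification of the spaces $C_p(K)$ under {\sf BA}.}

A subset of an open interval of $\RRR$ is \emph{$\omega_1$-dense} if it has exactly $\omega_1$ points in each nonempty open subinterval. Baumgartner \cite{B} proved the consistency of the following axiom.
\begin{center}
{\sf BA}: All $\omega_1$-dense subsets of $\RRR$ have the same order type.
\end{center}
This section is devoted to the following result, \cite[Theorem 3.1]{Ku}.

\begin{thm}[{\sf BA}]\label{thm:class}
Let $B \subset (0,1)$ be $\omega_1$-dense, and put $L_0 = I_B$ and $L_1 = I_B \oplus I$. For every separable compact line $K$ of weight $\omega_1$ and each $i \in \{0,1\}$,
$$
C_p(K) \sim C_p(L_i) \iff \dim K = i.
$$
\end{thm}

The proof uses four lemmas, none of which needs {\sf BA}. The first rests on the usual extension by interpolation (see \cite{HL}, \cite[Lemma 4.3]{M2} and \cite[Lemma 3.7]{Ku}). We state it for locally compact spaces.

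\begin{lem}\label{lem:split}
If $X$ is a locally compact subspace of a compact line and $F$ is closed in $X$, then $\Cz(X) \sim \Cz(F) \times \Cz(X \setminus F)$.
\end{lem}

\begin{proof}
Let $K$ be the closure of $X$. Then $X$ is open in $K$, so $G = F \cup (K \setminus X)$ is closed. We may assume that $G \neq \emptyset$. For each pair $a < b$ of consecutive points of $G$, fix a continuous $u \colon [a,b] \to I$ with $u(a) = 0$ and $u(b) = 1$. Extend $g \in C(G)$ to a function $eg$ on $K$ by putting $eg = (1-u)g(a) + u\,g(b)$ on each such $[a,b]$, and making $eg$ constant on $\{y \leq \min G\}$ and on $\{y \geq \max G\}$.

Continuity of $eg$ from the right at $y$ is clear unless $y \in G$ is a limit from the right of points $z \in G$. In that case it holds because $eg([y,z])$ lies in the convex hull of $g(G \cap [y,z])$. Continuity from the left is symmetric.

Each value of $eg$ is a fixed linear combination of at most two values of $g$, so $e \colon C_p(G) \to C_p(K)$ is linear and continuous. Hence $f \mapsto (f|G,\ f - e(f|G))$ is an isomorphism of $C_p(K)$ onto $C_p(G) \times \Cz(X \setminus F)$, with inverse $(g,h) \mapsto eg + h$. Restrict it to the functions vanishing on $K \setminus X$.
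\end{proof}

\begin{lem}\label{lem:absorb}
Let $X$ be a locally compact subspace of a compact line and let $Y$ be locally compact. If $\omega \times Y$ embeds in $X$, then $\Cz(X) \times \Cz(Y) \sim \Cz(X)$.
\end{lem}

\begin{proof}
Let $W \subset X$ be a copy of $\omega \times Y$ and let $F$ be its closure in $X$. Being locally compact, $W$ is open in $F$. Two applications of Lemma \ref{lem:split} give
$$
\Cz(X) \sim \Cz(X \setminus F) \times \Cz(F \setminus W) \times \Cz(W).
$$
The last factor absorbs $\Cz(Y)$, because $W \oplus Y \simeq W$.
\end{proof}

Next we split $K$. The formula in part (a) comes from \cite[Lemma 3.14]{Ku}, and the collapsing argument in part (b) from \cite[Proposition 4.6]{KKM}.

\begin{lem}\label{lem:structure}
Every separable compact line $K$ of weight $\omega_1$ has an open subset $U$ such that:
\begin{enumerate}
\item[(a)] $U$ embeds in $\RRR$;
\item[(b)] $K \setminus U \simeq I_{B'}$ for some $\omega_1$-dense $B' \subset (0,1)$;
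\item[(c)] if $\dim K = 1$, then $U$ contains an arc.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $K = F_A$ with $|A| = \omega_1$. Let $p \colon K \to I$ be the first coordinate and let $S = A \times \{0,1\}$. Define $U$ as the union of all open sets that contain only countably many points of $S$, and put $P = K \setminus U$. Since $U$ is Lindel\"of, $U \cap S$ is countable. Consequently $P \neq \emptyset$, and every nonempty relatively open subset of $P$ contains $\omega_1$ points of $S$.\smallskip

(a) List the countable set $p(U \cap S)$ as $a_0, a_1, \dots$, and consider the continuous function $\iota = p + \sum_n 2^{-n}\chi_{a_n}$ on $K$. All summands are nondecreasing. So if $y < z$ and $\iota(y) = \iota(z)$, then $\{y,z\} = \{a\} \times \{0,1\}$ for some $a$ not on the list, and therefore $y,z \notin U$. Thus $\iota$ is injective on $U$ and $U = \iota^{-1}(\iota(U))$. As $\iota$ is a closed map, $\iota|U$ is an embedding.\smallskip

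(b) Call a pair of consecutive points of $P$ a \emph{jump}. Since $P$ has no isolated points, the jumps are pairwise disjoint and avoid $\min P$ and $\max P$. Collapsing each jump to a point gives a separable, complete, dense linear order with two endpoints, which is isomorphic to $I$ by Cantor's theorem. Hence $P \simeq I_{B'}$, where $B' \subset (0,1)$ is the set of collapsed jumps. For each $a \in A$ outside the countable set $p(U \cap S)$, the pair $\{a\} \times \{0,1\}$ is a jump. So every nonempty open subset of $P$ meets uncountably many jumps, and $B'$ is uncountable in every interval. Finally, $|B'|$ is the weight of $P$, which is at most $\omega_1$.\smallskip

(c) If $\dim K = 1$, then $K$ is not totally disconnected, so it contains a connected interval $[y,z]$ with $y < z$. This interval has no two consecutive points. Hence $(y,z)$ misses $S$ and lies in $U$. By (a), the nondegenerate connected set $(y,z)$ is homeomorphic to an interval of $\RRR$.
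\end{proof}

The last lemma separates $L_0$ from $L_1$. It is a special case of known results (see \cite{KL}), and the standard argument with supports proves it quickly.

\begin{lem}\label{lem:dim}
If $L$ is a zero-dimensional compact space, then there is no continuous linear surjection $T \colon C_p(L) \to C_p(I)$.
\end{lem}

\begin{proof}
Suppose that $T$ is one. For $t \in I$, the functional $f \mapsto Tf(t)$ is continuous on $C_p(L)$, so it is a signed measure $\mu_t$ with finite support, say of size $n(t)$. The $\mu_t$ are linearly independent because $T$ is onto, and $t \mapsto \mu_t(V)$ is continuous for every clopen $V \subset L$.

Given $t$, choose disjoint clopen sets $V_1, \dots, V_{n(t)}$, each containing exactly one point of the support of $\mu_t$. For $s$ near $t$ all $\mu_s(V_k)$ are nonzero, so $n(s) \geq n(t)$. Thus the sets $\{t \colon n(t) \leq m\}$ are closed, and by Baire's theorem $n$ is bounded on some open interval. Take $t$ maximizing $n$ there. For all $s$ in a smaller interval $J$ around $t$, the support of $\mu_s$ then consists of exactly one point $x_k(s)$ from each $V_k$.

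For clopen $V \subset V_k$, the continuous function $s \mapsto \mu_s(V)/\mu_s(V_k)$ on $J$ equals $1$ if $x_k(s) \in V$ and $0$ otherwise, so it is constant. Clopen sets separate points, so each $x_k$ is constant on $J$. The measures $\mu_s$, $s \in J$, therefore have a common finite support, which contradicts their independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
An order isomorphism between dense subsets $B', B''$ of $(0,1)$ extends to an increasing homeomorphism $h$ of $I$, and $(x,i) \mapsto (h(x),i)$ is then a homeomorphism of $I_{B'}$ onto $I_{B''}$. So {\sf BA} gives $I_{B'} \simeq L_0$ for every $\omega_1$-dense $B' \subset (0,1)$. Choosing $B'$ disjoint from a Cantor set $D \subset (0,1)$, we see that $L_0$ contains a Cantor set, namely a copy of $D \times \{0\} \subset I_{B'}$.

Take $U \subset K$ as in Lemma \ref{lem:structure}. Then $K \setminus U \simeq L_0$, and Lemma \ref{lem:split} gives
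$$
C_p(K) \sim C_p(L_0) \times \Cz(U).
$$

If $\dim K = 0$, then $\omega \times U$ is zero-dimensional and second countable. It therefore embeds in the Cantor set, and hence in $L_0$. By Lemma \ref{lem:absorb}, $C_p(K) \sim C_p(L_0)$.

If $\dim K = 1$, then $\omega \times I$ embeds in $U$ by (c), and $\omega \times U$ embeds in $I$ by (a). Applying Lemma \ref{lem:absorb} twice, we get
$$
\Cz(U) \sim \Cz(U) \times C_p(I) \sim C_p(I),
$$
so $C_p(K) \sim C_p(L_0) \times C_p(I) \sim C_p(L_1)$.

Finally, $C_p(L_1)$ maps linearly and continuously onto $C_p(I)$, so $C_p(L_0) \not\sim C_p(L_1)$ by Lemma \ref{lem:dim}. Since $\dim K \in \{0,1\}$, the converse implications follow.
\end{proof}

\begin{cor}[{\sf BA}]
Let $K$ and $L$ be separable compact lines of weight $\omega_1$. Then $C_p(K) \sim C_p(L)$ exactly when $\dim K = \dim L$. In particular, $C_p(K) \sim C_p(K)^2$.
\end{cor}

\begin{proof}
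The first assertion follows from Theorem \ref{thm:class}. For the second, take $L = K \oplus K$.
\end{proof}

\section{The example.}

We now work in {\sf ZFC}. Let $\KKK = I_{(0,1)}$ be the double arrow space. For $x \in (0,1)$ and $f \in C(\KKK)^m$, put
$$
j_x(f) = f(x,1) - f(x,0) \in \RRR^m, \qquad J(f) = \{x \in (0,1) \colon j_x(f) \neq 0\}.
$$
For $X \subset (0,1)$, let $E(X) = \{f \in C(\KKK) \colon J(f) \subset X\}$. Composition with the natural quotient map $\KKK \to I_X$ identifies $C(I_X)$ with $E(X)$. This identification preserves the norm, and hence the weak topology, as well as the pointwise topology.\smallskip

The plan is to choose $X$ so that no continuous map between finite powers of $E(X)$ can enlarge the sets $J(f)$, except within one set of size less than $2^\omega$. A homeomorphism must then preserve the condition $j_x(f) \neq 0$ for some $x \in X$, and this condition detects the exponent.\smallskip

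We need two well-known facts. By the Stone--Weierstrass theorem, the constant $1$ and the functions $\chi_x$ span a dense subspace of $C(\KKK)$. It follows, first, that \emph{every $J(f)$ is countable}, since $f$ is a uniform limit of functions $f_k$ with $J(f_k)$ finite. Second, a functional $\mu \in C(\KKK)^*$ is determined by $\mu(1)$ and the function $x \mapsto \mu(\chi_x)$. This function has bounded variation, and there are only $2^\omega$ such functions. Thus $|C(\KKK)^*| = 2^\omega$.\smallskip

The next lemma replaces the factorization and counting steps of \cite{M1, Ku}. It is a form of the classical argument, going back to Bockstein \cite{Bo}, that continuous functions on products depend on countably many coordinates.

\begin{lem}\label{lem:count}
Let $Z$ be a Banach space with $|Z^*| \leq 2^\omega$. There is a family $\Gg$ of at most $2^\omega$ functions $Z \to [-\infty,\infty]$ such that every weakly continuous real function on a linear subspace of $Z$ is the restriction of a member of $\Gg$.
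\end{lem}

\begin{proof}
Let $\Gg$ consist of the functions
$$
z \mapsto \inf\{r \in \QQQ \colon (\mu(z))_{\mu \in S} \in F_r\},
$$
where $S \subset Z^*$ is countable and the sets $F_r \subset \RRR^S$, $r \in \QQQ$, are closed. There are at most $2^\omega$ choices of these data.

Let $g$ be weakly continuous on a linear subspace $E$. Choose $H \subset Z^*$ whose restrictions to $E$ form an algebraic basis of $E^*$. The evaluation map $e \colon E \to \RRR^H$ is an embedding for the weak topology, and its range is dense by linear independence. For $r \in \QQQ$, take a maximal disjoint family of nonempty basic open sets $W \subset \RRR^H$ such that $g < r$ on $e^{-1}(W)$. Let $D_r$ be the closure of its union. By continuity of $g$ and maximality, $g(z) < r$ implies $e(z) \in D_r$. By continuity of $g$ and density of $e(E)$, $g(z) > r$ implies $e(z) \notin D_r$. Hence
$$
g(z) = \inf\{r \in \QQQ \colon e(z) \in D_r\} \quad \text{for } z \in E.
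$$
All these families are countable, since $\RRR^H$ has the countable chain condition. So their members involve only a countable set $S \subset H$ of coordinates, and $D_r = F_r \times \RRR^{H \setminus S}$ with $F_r \subset \RRR^S$ closed.
\end{proof}

\begin{lem}\label{lem:rigid}
There is $X \subset (0,1)$ of size $2^\omega$ with the following property. If $m,n \geq 1$ and $\varphi \colon E(X)^m \to E(X)^n$ is continuous from the weak to the pointwise topology, then there is a set $A$ with $|A| < 2^\omega$ such that
$$
J(\varphi(f)) \subset J(f) \cup A \quad \text{for all } f \in E(X)^m.
$$
\end{lem}

\begin{proof}
Fix a countable dense set $Q \subset \KKK$. Given $m$, $n$ and functions $G_{i,q}$ ($i \leq n$, $q \in Q$) from the family of Lemma \ref{lem:count} for $Z = C(\KKK)^m$, define $\Phi \colon C(\KKK)^m \to C(\KKK)^n$ as follows. If some $g \in C(\KKK)^n$ satisfies $g_i(q) = G_{i,q}(f)$ for all $i$ and $q$, then it is unique, and we put $\Phi(f) = g$. Otherwise we put $\Phi(f) = 0$. List all these maps as $\Phi_\alpha$, $\alpha < 2^\omega$. Whatever $X$ is, every $\varphi$ as in the statement is the restriction of some $\Phi_\alpha$, because the functions $f \mapsto \varphi(f)_i(q)$ are weakly continuous.\smallskip

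In $2^\omega$ stages we \emph{accept} some points of $(0,1)$ and \emph{reject} others, countably many at each stage. Let $A_\alpha$ and $N_\alpha$ be the sets of points accepted and rejected before stage $\alpha$. Both have size less than $2^\omega$. At stage $\alpha$, if there are $f$ in the domain of $\Phi_\alpha$ and $x \in (0,1)$ with
\begin{equation}\label{eq:pair}
J(f) \cap N_\alpha = \emptyset \quad \text{and} \quad x \in J(\Phi_\alpha(f)) \setminus (J(f) \cup A_\alpha),
\end{equation}
choose one such pair, accept all points of $J(f)$ and reject $x$. Then, in any case, accept one more point that has not yet been accepted or rejected. No point is both accepted and rejected, and the set $X$ of all accepted points has size $2^\omega$.\smallskip

Let $\varphi = \Phi_\alpha|E(X)^m$ take values in $E(X)^n$. A pair chosen at stage $\alpha$ would have $f \in E(X)^m$ and $x \in J(\varphi(f)) \setminus X$, which is impossible. So no pair satisfies \eqref{eq:pair}. But every $f \in E(X)^m$ has $J(f) \cap N_\alpha = \emptyset$, and therefore $J(\varphi(f)) \subset J(f) \cup A_\alpha$.
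\end{proof}

The case $m = 1$, $n = 2$ of the following theorem is \cite[Theorem 4.6]{Ku}.

\begin{thm}\label{thm:ex}
There is $X \subset (0,1)$ such that the separable compact line $K = I_X$ has weight $2^\omega$ and, for all distinct $m,n \geq 1$,
$$
C_p(K)^m \not\simeq C_p(K)^n \quad \text{and} \quad C_w(K)^m \not\simeq C_w(K)^n.
$$
\end{thm}

\begin{proof}
Take $X$ from Lemma \ref{lem:rigid}, give $E(X)$ either topology, and let $\varphi \colon E(X)^m \to E(X)^n$ be a homeomorphism. The weak topology is finer than the pointwise one, so the lemma applies to both $\varphi$ and $\varphi^{-1}$. Pick $x \in X$ outside the two exceptional sets. Then $j_x(f) \neq 0$ if and only if $j_x(\varphi(f)) \neq 0$. In other words, $\varphi$ maps $\Omega_m$ onto $\Omega_n$, where
$$
\Omega_k = \{f \in E(X)^k \colon j_x(f) \neq 0\}.
$$
The functional $j_x$ is continuous on $E(X)$, and $\chi_x \in E(X)$ satisfies $j_x(\chi_x) = 1$. Hence $\Omega_k$ is homeomorphic to the product of $\RRR^k \setminus \{0\}$ and a topological vector space. In particular, $\Omega_1$ is disconnected and $\Omega_2$ is connected, which settles the case of the square. In general, $\Omega_k$ is homotopy equivalent to the sphere $S^{k-1}$, so $m = n$.
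\end{proof}

Since an isomorphism of Banach spaces is a homeomorphism for the weak topologies, we obtain the following.

\begin{cor}
For this line $K$, the Banach spaces $C(K)^n$, $n \geq 1$, are pairwise nonisomorphic.
\end{cor}

\end{document}
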